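\documentclass[a4paper, oneside, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{q}{Question}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand{\d}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sy}{\mathrm S}
\newcommand{\can}{\mathrm{can}}

\title{Hamiltonian isotopies of Legendrian cylinders by explicit flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Courte's theorem that closed Legendrian submanifolds with Hamiltonian isotopic symplectizations need not be diffeomorphic. The isotopy is written down explicitly, no h-principle is used, and examples are obtained in every contact manifold of dimension at least $9$.
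\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symplectization $\Sy M$ of a cooriented contact manifold $(M,\xi)$ consists of the covectors that define $\xi$ with its coorientation. It carries the tautological form $\lambda_{\can}$ and the symplectic form $\omega=\d\lambda_{\can}$. Scaling covectors by $e^a$ defines an action $\varphi_a$ of $\R$, with quotient map $\pi:\Sy M\to M$. Over a closed Legendrian submanifold $\Lambda$ lies the Lagrangian cylinder $\Sy\Lambda=\pi^{-1}(\Lambda)$, called its symplectization. Hamiltonian isotopies of $\Sy M$ need neither commute with $\varphi_a$ nor have compact support, so it is not clear how much of $\Lambda$ they remember.

\begin{q}
Does the Hamiltonian isotopy class of $\Sy\Lambda$ determine the diffeomorphism type of $\Lambda$?
\end{q}

After treating the analogous problem for contact manifolds in \cite{Cou14}, Courte showed in \cite{Cou16} that the answer is no in every closed contact manifold of dimension at least $11$. We give a new proof of his theorem, which also covers dimension $9$.

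\begin{thm}\label{thm:main}
Every contact manifold of dimension $2n-1\geq 9$ contains two non-diffeomorphic closed Legendrian submanifolds with Hamiltonian isotopic symplectizations.
\end{thm}

As in \cite{Cou16}, the two submanifolds $\Lambda$ and $\Lambda'$ are h-cobordant. Courte embeds the h-cobordism as a flexible Lagrangian cobordism in the sense of \cite{EGL20}, inverts it by cancelling Weinstein handles \cite{CE12}, and concludes with an infinite composition of cobordisms. We replace these three steps by a computation in $T^*(\Lambda\times\R)$, the symplectization of the $1$-jet space of $\Lambda$. There, one explicit Hamiltonian flow turns conormal bundles of hypersurfaces into cylinders over Legendrians. Since $\Lambda\times\R\cong\Lambda'\times\R$, we have two such flows, and we apply both to the conormal bundle of $\Lambda'\times\{0\}$. The first yields the cylinder over a Legendrian copy of $\Lambda'$. The second yields the graph of an exact form, which slides onto the zero section $\Sy\Lambda$. It remains to cut off the difference between the two flows. The topological input is classical: the s-cobordism theorem, and known examples of h-cobordant manifolds.

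\section{Conormal bundles and the 1-jet space}\label{sec:model}

Hamiltonian vector fields are defined by $X_H\lrcorner\,\omega=-\d H$. A Hamiltonian isotopy is a family of diffeomorphisms of the whole manifold, so we shall have to check that our vector fields are complete. We call a Hamiltonian isotopy of $\Sy M$ \emph{local} if it is generated by a Hamiltonian vanishing outside $\pi^{-1}(A)$ for some compact set $A\subset M$. Inverses and compositions of local isotopies are local.

Let $\Lambda$ be a closed connected manifold. We give $J^1\Lambda=T^*\Lambda\times\R$ the coordinates $(q,y,z)$ and the contact form $y\,\d q-\d z$, and we identify $\Lambda$ with the zero section.

\begin{rem}\label{rem:implant}
Suppose that $\Lambda$ is a Legendrian submanifold of $M$. A neighbourhood of $\Lambda$ in $M$ is contactomorphic to a neighbourhood of $\Lambda$ in $J^1\Lambda$ \cite[Section 2.5]{Gei08}, and the contact dilations $(q,y,z)\mapsto(q,\delta y,\delta z)$ shrink any compact set into the latter. Hence, for any compact set $A\subset J^1\Lambda$ containing $\Lambda$, some neighbourhood of $A$ has a coorientation-preserving contact embedding in $M$ which is the identity on $\Lambda$. In this way closed Legendrians of $J^1\Lambda$ are carried into $M$, and local isotopies of $\Sy J^1\Lambda$ extend by the identity to local isotopies of $\Sy M$.
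\end{rem}

Put $V=\Lambda\times\R$, and write $(q,t,p,\zeta)$ for the covector $p\,\d q+\zeta\,\d t$ at $(q,t)\in V$. We use the standard identification
\[
\Sy J^1\Lambda=T^*V,
\]
which sends the covector $e^t(y\,\d q-\d z)$ at $(q,y,z)$ to $(q,t,e^ty,e^tz)$. Then $\lambda_{\can}=p\,\d q+\zeta\,\d t-\d\zeta$, so $\omega$ is the canonical symplectic form of $T^*V$. The cylinder $\Sy\Lambda$ is the zero section, and
\[
\varphi_a=\sigma_a\circ\mu_a,
\]
where $\sigma_a$ adds $a$ to $t$ and $\mu_a$ multiplies $(p,\zeta)$ by $e^a$.

Let $E\subset T^*V$ be the complement of the zero section. Choose a Riemannian metric on $\Lambda$ and define functions on $E$ by
\[
r=\sqrt{|p|^2+\zeta^2},\qquad u=\log r,\qquad K=\zeta u .
\]
The Hamiltonian vector field of $K$ is
\begin{equation}\label{eq:XK}
X_K=u\,X_\zeta+\frac{\zeta}{r}\,X_r .
\end{equation}

\begin{lem}\label{lem:flow}
The flow $\psi_s$ of $X_K$ is defined on $E$ for all $s\in\R$, and
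\begin{enumerate}
\item $(t-su)\circ\psi_s=t+s\,\zeta^2/r^2$,
\item $\psi_1\circ\mu_a=\varphi_a\circ\psi_1$ for all $a\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The flow of $X_\zeta=\partial_t$ is $\sigma_s$. The flow $\gamma_s$ of $X_r$ is the unit speed geodesic flow of the product metric on $V$, which is complete. Since $r$ does not depend on $t$, these two flows commute, and both preserve $r$ and $\zeta$. So \eqref{eq:XK} integrates to
\[
\psi_s(x)=\sigma_{su(x)}\bigl(\gamma_{s\zeta(x)/r(x)}(x)\bigr).
\]
Along $\gamma_s$ the coordinate $t$ has constant derivative $\zeta/r$, which gives (1). The map $\mu_a$ commutes with $\sigma_s$ and $\gamma_s$, preserves $\zeta/r$ and adds $a$ to $u$. Hence $\psi_s\circ\mu_a=\sigma_{sa}\circ\mu_a\circ\psi_s$, which gives (2).
\end{proof}

By (2), $\psi_1$ induces a diffeomorphism from the cosphere bundle $E/\mu$ of $V$ onto $E/\varphi=J^1\Lambda\setminus\Lambda$. This is a form of the familiar description of a punctured neighbourhood of a Legendrian as a sphere bundle times $\R$. What matters for us is that it comes from an explicit Hamiltonian.

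\begin{lem}\label{lem:conormal}
Let $\Sigma\subset V$ be a closed cooriented hypersurface, and let $C\subset E$ be the set of positive conormal covectors of $\Sigma$. Then $\psi_1(C)$ is the symplectization of a Legendrian submanifold of $J^1\Lambda$ diffeomorphic to $\Sigma$.
\end{lem}

\begin{proof}
The submanifold $C$ is Lagrangian and $\mu$-invariant, with $C/\mu\cong\Sigma$. Hence $\psi_1(C)$ is Lagrangian and equals $\pi^{-1}(\widehat\Sigma)$ for an embedded copy $\widehat\Sigma$ of $\Sigma$. The form $\lambda_{\can}$ is the contraction of $\omega$ with the generator of $\varphi_a$, and this generator is tangent to $\psi_1(C)$. So $\lambda_{\can}$ vanishes on $\psi_1(C)$, that is, $\widehat\Sigma$ is Legendrian.
\end{proof}

\section{Legendrian submanifolds from h-cobordisms}

Two closed manifolds are \emph{h-cobordant} if they are the two ends of a compact smooth cobordism $W$ and both inclusions into $W$ are homotopy equivalences.

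\begin{thm}\label{thm:general}
Let $\Lambda$ be a closed connected Legendrian submanifold of a contact manifold $M$, with $\dim\Lambda\geq4$, and let $\Lambda'$ be a manifold h-cobordant to $\Lambda$. Then a local Hamiltonian isotopy of $\Sy M$ takes $\Sy\Lambda$ to the symplectization of a Legendrian submanifold diffeomorphic to $\Lambda'$.
\end{thm}

For $M$ closed and $\dim\Lambda\geq5$, the existence of such a Hamiltonian isotopy is due to Courte \cite[Proposition 2.7 and Theorem 3.2]{Cou16}. Our proof rests on three lemmas. The first is well known (compare \cite[Section 3]{HJ18}), and it is the only place where the h-cobordism is used.

\begin{lem}\label{lem:periodic}
There is a diffeomorphism $\Lambda\times\R\to\Lambda'\times\R$ that commutes with translation by $1$ in the $\R$ factor.
\end{lem}

\begin{proof}
Let $W$ be an h-cobordism from $\Lambda$ to $\Lambda'$ and let $S^1=\R/\Z$. Taking the product with a connected finite complex multiplies Whitehead torsion by the Euler characteristic of that complex \cite[(23.2)]{Coh73}. So $W\times S^1$ is an h-cobordism of dimension at least $6$ with zero torsion. By the s-cobordism theorem \cite{Ker65}, there is a diffeomorphism $\Lambda\times S^1\times[0,1]\to W\times S^1$ which is the identity on the bottom boundary. On the top boundary it restricts to a diffeomorphism $h=(h_1,h_2):\Lambda\times S^1\to\Lambda'\times S^1$, and its $S^1$-component is a homotopy from the projection $(q,t)\mapsto t$ to $h_2$. Therefore $h_2=t+g$ for some smooth function $g:\Lambda\times S^1\to\R$. The formula $(q,t)\mapsto(h_1(q,t),\,t+g(q,t))$, with $t\in\R$, lifts $h$ to the required diffeomorphism.
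\end{proof}

We use this diffeomorphism to identify $V$ with $\Lambda'\times\R$. Section \ref{sec:model}, applied to this second product structure, gives objects $t',p',\zeta',r',u',K'$ and $\psi'_s$ on the same space $E$. The form $\omega$ and the scaling $\mu_a$ are the same for both structures, and so is $\sigma_1$ by the lemma. The symbols $\pi$ and $\varphi_a$ always refer to the first structure, so we keep the identification $T^*V=\Sy J^1\Lambda$.

Let $C=\{t'=0,\ p'=0,\ \zeta'>0\}$ be the positive conormal bundle of $\Lambda'\times\{0\}$. On the set $\{p'=0,\ \zeta'>0\}$ we have $r'=\zeta'$ and $X_{K'}=(u'+1)\,\partial_{t'}$. Therefore
\begin{equation}\label{eq:Cs}
\psi'_s(C)=\{p'=0,\ \zeta'>0,\ t'-su'=s\}.
\end{equation}
In particular $\psi'_1(C)=\{p'=0,\ \zeta'=e^{t'-1}\}$ is the graph of $\d f$, where $f=e^{t'-1}:V\to\R$.

\begin{lem}\label{lem:graph}
A local Hamiltonian isotopy of $\Sy J^1\Lambda$ takes $\Sy\Lambda$ to $\psi'_1(C)$.
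\end{lem}

\begin{proof}
Regard $f$ as a function on $T^*V$. The flow of $X_{-f}$ is fibrewise translation by $s\,\d f$, so it moves the zero section through the graphs of $s\,\d f$, $s\in[0,1]$. Since $f\circ\sigma_1=ef$, each of these graphs is invariant under $\varphi_1=\sigma_1\circ\mu_1$. Their union thus has the same image under $\pi$ as its compact part $\{0\leq t\leq1\}$.

Choose a compactly supported function $\rho$ on $J^1\Lambda$ equal to $1$ near this image, and put $F=-(\rho\circ\pi)f$. We have $\varphi_1^*F=eF$ and $\varphi_1^*\omega=e\,\omega$. So $X_F$ descends to a vector field on $T^*V/\varphi_1\cong J^1\Lambda\times S^1$, which has compact support. Hence $X_F$ is complete. Its flow is local and agrees with that of $X_{-f}$ on the zero section for $s\in[0,1]$.
\end{proof}

\begin{lem}\label{lem:compare}
A local Hamiltonian isotopy of $\Sy J^1\Lambda$ takes $\psi_1(C)$ to $\psi'_1(C)$.
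\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by $\sigma_1$ and $\mu_1$. The map $(t,u):E\to\R^2$ is proper and $\Gamma$ acts on its values by integer translations, so $E/\Gamma$ is compact. Thus every continuous $\Gamma$-invariant function on $E$ is bounded. This applies to $t-t'$ and $u-u'$, so we can fix a constant $c$ with
\[
|t-t'|+|u-u'|+1<c\quad\text{on }E .
\]
Choose a smooth function $\beta:\R\to[0,1]$ equal to $1$ on $[-c,c]$ and to $0$ outside $[-2c,2c]$. Define on $E$
\[
H_s=K+\beta(t-su)\,(K'-K),\qquad s\in[0,1].
\]

\emph{The Hamiltonian $H_s$ generates an isotopy $\theta_s$ of $E$.} With $\beta$ and its derivative $\dot\beta$ evaluated at $t-su$, we have
\[
X_{H_s}=(1-\beta)\,X_K+\beta\,X_{K'}+\dot\beta\,\Bigl(u'\,\frac{\zeta'}{r}-u\,\frac{\zeta}{r}\Bigr)\bigl(rX_t-sX_r\bigr).
\]
The functions $\zeta/r$, $\zeta'/r$, $\zeta'/r'$ and $u-u'$ are $\Gamma$-invariant, hence bounded. By \eqref{eq:XK} and its primed version, $X_{H_s}$ is therefore a linear combination of
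\[
X_\zeta,\quad X_r,\quad X_{\zeta'},\quad X_{r'},\quad rX_t=-r\,\partial_\zeta,
\]
with coefficients bounded by a constant times $1+|u|$. These five vector fields are $\Gamma$-invariant; for the first four, this is because their Hamiltonians are $\sigma_1$-invariant and fibrewise homogeneous of degree one. The forms $\d t$ and $\d u$ are also $\Gamma$-invariant, so they are bounded on these fields. Along any trajectory of $X_{H_s}$ we get
\[
|\dot t|+|\dot u|\leq \mathrm{const}\cdot(1+|u|).
\]
By Gr\"onwall's inequality $u$ stays bounded, and then so does $t$. As $(t,u)$ is proper, every trajectory extends to the whole interval $[0,1]$.

\emph{We have $\theta_s=\psi'_s$ on $C$.} Indeed, by \eqref{eq:Cs}, at a point of $\psi'_s(C)$
\[
|t-su|\leq|t-t'|+s|u-u'|+s<c .
\]
So $H_s=K'$ near $\psi'_s(C)$, and the trajectories of $X_{K'}$ starting on $C$ are trajectories of $X_{H_s}$.

\emph{Conclusion.} The isotopy $\psi_s^{-1}\circ\theta_s$ is generated by $(H_s-K)\circ\psi_s$. By Lemma \ref{lem:flow}(1), this function is a multiple of $\beta(t+s\zeta^2/r^2)$, so it vanishes outside $B=\{|t|\leq2c+1\}\subset E$. The set $B$ is $\mu$-invariant and $B/\mu$ is compact. By Lemma \ref{lem:flow}(2), $\psi_1(B)=\pi^{-1}(A)$ for a compact set $A\subset J^1\Lambda\setminus\Lambda$. The conjugate isotopy
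\[
\Phi_s=\psi_1\circ(\psi_s^{-1}\circ\theta_s)\circ\psi_1^{-1}
\]
is thus generated by a Hamiltonian vanishing outside $\pi^{-1}(A)$. It extends by the identity across the zero section to a local isotopy of $\Sy J^1\Lambda$, and $\Phi_1(\psi_1(C))=\theta_1(C)=\psi'_1(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemmas \ref{lem:graph} and \ref{lem:compare}, a local isotopy of $\Sy J^1\Lambda$ takes $\Sy\Lambda$ to $\psi_1(C)$. By Lemma \ref{lem:conormal}, $\psi_1(C)$ is the symplectization of a Legendrian submanifold diffeomorphic to $\Lambda'$. Remark \ref{rem:implant} carries this Legendrian into $M$ and the isotopy into $\Sy M$.
\end{proof}

\begin{rem}
By \cite[Proposition 3.3]{HJ18}, the conclusion of Lemma \ref{lem:periodic} holds in any dimension as soon as $\Lambda\times\R$ and $\Lambda'\times\R$ are diffeomorphic. This condition is therefore sufficient for the conclusion of Theorem \ref{thm:general}, and it is clearly necessary. For closed orientable manifolds of dimension at most $3$ it forces $\Lambda\cong\Lambda'$ \cite[Theorem C]{HJ18}. So the bound $9$ in Theorem \ref{thm:main} is optimal for orientable Legendrians.
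\end{rem}

\section{Examples}

Put $m=n-1$ and let $M$ be a contact manifold of dimension $2m+1$. Every closed connected hypersurface of $\R^{m+1}$ has a Legendrian embedding in $M$. Indeed, it is a coorientable hypersurface of $\R^{m+1}\setminus\{0\}\cong S^m\times\R$, so Lemma \ref{lem:conormal} embeds it as a Legendrian in $J^1S^m$. We then apply Remark \ref{rem:implant} to the standard Legendrian sphere in a Darboux ball of $M$.

By Theorem \ref{thm:general}, Theorem \ref{thm:main} now reduces to finding, for each $m\geq4$, a closed connected hypersurface $\Lambda\subset\R^{m+1}$ that is h-cobordant to a manifold not diffeomorphic to it.

We shall use the following source of hypersurfaces. A three-dimensional lens space $L$ embeds in $\R^6$ by Whitney's theorem. Since $L$ is parallelizable, the normal bundle has $w_1=w_2=0$, and since $\pi_2\mathrm{SO}(3)=0$ it is trivial. Hence $L\times\R^{m-2}$ embeds in $\R^{m+1}$ for $m\geq5$. As $S^2$ embeds in $\R^3$ and the torus $T^k$ embeds in $\R^{k+1}$, the manifolds $L\times S^2$ and $L\times T^{m-3}$ are hypersurfaces of $\R^6$ and $\R^{m+1}$ respectively.

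\medskip
\paragraph{\textbf{Examples with $m\geq6$}}
Here we take the same examples as \cite{Cou16}. Farrell and Hsiang \cite{FH67} proved that for each $m\geq6$ there is a three-dimensional lens space $L$ such that $\Lambda=L\times T^{m-3}$ is smoothly h-cobordant to a manifold not homeomorphic to $\Lambda$.

\medskip
\paragraph{\textbf{An example with $m=5$}}
We use a classical torsion argument; all the facts quoted are in \cite{Mil66}. Let $\Lambda=L(5,1)\times S^2$ and let $g$ generate $\pi_1\Lambda\cong\Z/5$. The element $v=g+g^{-1}-1$ is a unit of the integral group ring, with inverse $g^2+g^{-2}-1$. Every element of the Whitehead group is the torsion of an h-cobordism from $\Lambda$ \cite[Theorem 11.1]{Mil66}. So for $k\in\Z$ there is an h-cobordism $W_k$ from $\Lambda$ to a manifold $\Lambda_k$ with $\tau(W_k,\Lambda)=[v^k]$. The duality formula \cite[\S10]{Mil66} reads $\tau(W_k,\Lambda_k)=(-1)^m\,\overline{\tau(W_k,\Lambda)}$, where the bar is induced by $g\mapsto g^{-1}$. As $m$ is odd and $\bar v=v$, we get $\tau(W_k,\Lambda_k)=[v^{-k}]$.

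Let $\chi$ be a non-trivial complex character of $\Z/5$. The homology of $\Lambda$ twisted by $\chi$ vanishes, because $\Z/5$ acts trivially on the homology of the universal cover $S^3\times S^2$. The absolute value $\Delta_\chi>0$ of the Reidemeister torsion is therefore defined for $\Lambda$, $W_k$ and $\Lambda_k$. It is a diffeomorphism invariant of the manifold together with the character. Computing $\Delta_\chi(W_k)$ from each end gives
\[
\Delta_\chi(\Lambda)\,|\chi(v)|^{k}=\Delta_\chi(W_k)=\Delta_\chi(\Lambda_k)\,|\chi(v)|^{-k}.
\]
For $\chi(g)=e^{2\pi i/5}$ we have $|\chi(v)|=(3-\sqrt5)/2\neq1$, so the numbers $\Delta_\chi(\Lambda_k)$ are pairwise distinct. But if $\Lambda_k$ is diffeomorphic to $\Lambda$, then $\Delta_\chi(\Lambda_k)=\Delta_{\chi'}(\Lambda)$ for one of the four non-trivial characters $\chi'$. Hence $\Lambda_k$ is not diffeomorphic to $\Lambda$ for all but at most four values of $k$.

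\medskip
\paragraph{\textbf{An example with $m=4$}}
Let $\Lambda$ be the connected sum of $k$ copies of $S^2\times S^2$, which is a hypersurface of $\R^5$. For $k$ odd and large enough, there are infinitely many pairwise non-diffeomorphic smooth manifolds homeomorphic to $\Lambda$, by a theorem of J.~Park \cite{Par02}. They are all h-cobordant to $\Lambda$, because closed simply connected smooth $4$-manifolds with isomorphic intersection forms are h-cobordant \cite{Wal64}. This completes the proof of Theorem \ref{thm:main}.

\end{document}
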